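\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mc}{\mathcal}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\RM}{RM}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\Fam}{Fam}
\DeclareMathOperator{\wgt}{wt}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dist}{dist}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=0.9cm}

\begin{document}

\title[Locally testable affine-invariant codes]{On the classification of locally testable affine-invariant codes}
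\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A linear code of functions $\F_{q^n}\to\F_q$ is \emph{affine-invariant} if it is preserved by all substitutions $x\mapsto ax+b$. In 2011, Ben-Sasson, Grigorescu, Maatouk, Shpilka and Sudan asked whether every such code that is testable with a bounded number of queries is built from Reed--Muller codes and sparse codes by boundedly many sums, intersections and lifts. For prime $n$, this would make the code the sum of a Reed--Muller code and a sparse code. We show that the answer is negative in every characteristic. In the binary case we give a counterexample consisting of cubic polynomials, with an explicit test making $512$ queries. The missing operation is the pointwise product: we prove that sums of products of sparse codes with fixed exponents are always locally testable. We also prove a converse, which classifies the locally testable families of codes whose set of exponents is independent of $n$, or increases with $n$. For these families, over any finite field, being locally characterized, being locally testable, and having a single-orbit characterization are equivalent properties.
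\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $q$ be a power of a prime $p$, fixed throughout the paper, and let $\N_0=\N\cup\{0\}$. By a \emph{code on $\F_{q^n}$} we mean an $\F_q$-vector space $C$ of functions $\F_{q^n}\to\F_q$. The code is \emph{proper} if it is not the space of all such functions. It is \emph{affine-invariant} if $f\circ A\in C$ for every $f\in C$ and every affine map $A:x\mapsto ax+b$ with $a,b\in\F_{q^n}$.

A basic problem in algebraic property testing is to determine for which affine-invariant codes membership can be tested by reading a number of values that does not grow with $n$. This problem goes back to Kaufman and Sudan \cite{KS}, who identified affine invariance as a common source of the classical tests for linearity and for low degree. Three notions of locality are involved.

\begin{defn}\label{def:local}
Let $C$ be an affine-invariant code on $\F_{q^n}$. A \emph{$k$-local constraint} of $C$ is an equation $\sum_{i=1}^k\lambda_if(\alpha_i)=0$, with $\lambda_i\in\F_q$ and $\alpha_i\in\F_{q^n}$, that holds for every $f\in C$.
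\begin{enumerate}
\item $C$ is \emph{$k$-locally characterized} if it contains every function that satisfies all its $k$-local constraints.
\item $C$ is \emph{$(k,\varepsilon)$-locally testable} if some randomized algorithm reading at most $k$ values of $f$ accepts every $f\in C$ with probability $1$, and rejects every $f$ with probability at least $\varepsilon\dist(f,C)$. Here $\dist$ is the normalized Hamming distance.
\item $C$ is \emph{$k$-single-orbit} if there is a set $V\subset\F_{q^n}$ with $|V|\le k$ such that $C$ equals
\begin{equation}\label{eq:CV}
C^V:=\{f:\F_{q^n}\to\F_q ~|~ (f\circ A)|_V\in C|_V\text{ for every affine map }A\}.
\end{equation}
\end{enumerate}
A family $(C_n)_{n\in\mc N}$, where $\mc N\subset\N$ is infinite and $C_n$ is a code on $\F_{q^n}$, has one of these properties if all its members have it with the same $k$ (and the same $\varepsilon>0$).
\end{defn}

\noindent These notions are related as follows:
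\begin{equation}\label{eq:chain}
\text{single-orbit}\;\Longrightarrow\;\text{locally testable}\;\Longrightarrow\;\text{locally characterized}.
\end{equation}
The first implication is the theorem of Kaufman and Sudan \cite{KS}. (Both proofs are recalled in Appendix \ref{app:test}.) Grigorescu, Kaufman and Sudan \cite{GKS1} showed that an affine-invariant code can have non-trivial local constraints without being testable, which refuted a conjecture from \cite{AKKLR}. Ben-Sasson, Maatouk, Shpilka and Sudan \cite{BMSS} then showed that the second implication in \eqref{eq:chain} cannot be reversed in general.

To describe the known testable codes, we use the standard parametrization of affine-invariant codes by sets of exponents. Let $\Tr$ be the trace $\F_{q^n}\to\F_q$. For $D\subset\N_0$ we define, with the convention $0^0=1$,
\[
\Fam_n(D):=\operatorname{span}_{\F_q}\{x\mapsto\Tr(ax^d)~|~a\in\F_{q^n},\,d\in D\}.
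\]
We write $e\preceq d$ if each base-$p$ digit of $e$ is at most the corresponding digit of $d$, and we call $D$ \emph{shadow-closed} if $e\preceq d\in D$ implies $e\in D$. The affine-invariant codes are precisely the codes $\Fam_n(D)$ with $D$ shadow-closed \cite{KLP}. The \emph{weight} $\wgt(d)$ is the sum of the base-$p$ digits of $d$.

\begin{example}\label{ex:known}
For $q=p$, the set $\{d:\wgt(d)\le w\}$ yields the \emph{Reed--Muller code} $\RM_n(w)$, which consists of the polynomials of degree at most $w$ on $\F_{p^n}\cong\F_p^n$. (We allow $w=-1$, which gives the zero code.) For fixed $w$ these codes are single-orbit \cite{BGMSS}.

A family $(C_n)$ is \emph{sparse} if $\dim C_n=O(n)$. The standard examples are the duals of extended BCH codes, given by $D=\{0,1,\dots,d\}$ with $d$ fixed. Sparse affine-invariant codes are single-orbit when $q$ is prime \cite{GKS2,KL}, and they are locally testable for every $q$ \cite{BRS}.
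\end{example}

\noindent Further examples arise by taking sums, intersections and \emph{lifts}. The lift of a code on a subfield $\F_{q^m}$ of $\F_{q^n}$ consists of the functions whose restriction to every $\F_{q^m}$-line lies in that code \cite{BMSS,GKoS}. These three operations preserve the single-orbit property (see \cite{BGMSS}), and they also preserve local testability \cite{GS}.

Ben-Sasson, Grigorescu, Maatouk, Shpilka and Sudan \cite{BGMSS} asked whether this list of constructions is complete. Is every single-orbit code, or even every locally testable affine-invariant code, obtained from Reed--Muller codes and sparse codes by a bounded number of sums, intersections and lifts? The case of prime $n$ is the cleanest, since there are no intermediate fields to lift from. The question is then whether every such code is a Reed--Muller code plus a sparse code. To our knowledge this has remained open, and all previously known examples are of the proposed form.

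In this paper we answer the question negatively, and we give a corrected classification for a broad class of families. The simplest of the new codes is the following.

\begin{example}\label{ex:B}
Let $q=p$, and let $B_n$ be the span of the functions
\[
x\;\mapsto\;\big(\Tr(ax^{p+1}+bx)+c\big)\,\big(\Tr(b'x)+c'\big),\qquad a,b,b'\in\F_{p^n},\;\; c,c'\in\F_p.
\]
Thus $B_n$ is the pointwise (or Schur) product of two sparse codes. It lies between $\RM_n(2)$ and $\RM_n(3)$, and its exponents of weight $3$ have the form $p^i+p^{i+1}+p^j$. Two of the three digits must be adjacent, while the third is free.
\end{example}

\noindent More generally, we can fix several blocks of digits and let each block move independently of the others.

\begin{defn}[Product codes]\label{def:prod}
For $m\in\N$ and a tuple $\bd=(d_1,\dots,d_r)$ of non-negative integers, let
\[
\Pi_m(\bd):=\{q^{ms_1}d_1+\dots+q^{ms_r}d_r~|~s_1,\dots,s_r\in\N_0\}.
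\]
A \emph{template} is a finite set $\mc S$ of such tuples (of any lengths) that is closed under replacing an entry $d_i$ by an integer $e\preceq d_i$. We write $\Pi_m(\mc S):=\bigcup_{\bd\in\mc S}\Pi_m(\bd)$. For $n$ divisible by $m$, the associated \emph{product code} is
\[
P_n(m,\mc S):=\Fam_n\big(\Pi_m(\mc S)\big).
\]
\end{defn}

\noindent The code $P_n(1,\mc S)$ is spanned by the functions $\prod_i\Tr(a_ix^{d_i})$ with $\bd\in\mc S$, so it is a finite sum of products of sparse codes. For $m>1$, the same construction is performed with values in $\F_{q^m}$ and followed by the trace to $\F_q$. Example \ref{ex:B} is the case $m=1$, $\mc S=\{0,1,p,p+1\}\times\{0,1\}$.

\begin{theorem}\label{thm:prod}
For every $m\in\N$ and every template $\mc S$ there exists $k$ such that, for every multiple $n$ of $m$, the code $P_n(m,\mc S)$ is affine-invariant and $k$-single-orbit.
\end{theorem}

\noindent This settles the question from \cite{BGMSS}.

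\begin{theorem}\label{thm:counter}
Let $q=p$ be any prime. The family $(B_n)_{n\in\N}$ is single-orbit, hence locally testable, and for $p=2$ one can take $k=512$. If $n\ge6$, then every Reed--Muller code contained in $B_n$ has codimension at least $n(n-3)$ in $B_n$.

Consequently $B_n$ is not the sum of a Reed--Muller code and a sparse code. As $n$ ranges over the primes, $B_n$ cannot be obtained from Reed--Muller codes and sparse codes by a bounded number of sums, intersections and lifts.
\end{theorem}

\noindent It is natural to ask whether still other constructions are missing. We prove that none is, as long as the exponents are chosen consistently as $n$ varies.

\begin{defn}\label{def:stable}
A family $(C_n)_{n\in\mc N}$ is \emph{stable} if $C_n=\Fam_n(D_n)$ for shadow-closed sets $D_n\subset\N_0$ such that each element of $\bigcup_nD_n$ lies in $D_n$ for all sufficiently large $n\in\mc N$.
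\end{defn}

\noindent This includes every family defined by a single shadow-closed set $D$, finite or infinite, and every family defined by an increasing sequence of such sets. Reed--Muller codes, dual BCH codes of fixed or increasing degree, and the codes of \cite{GKS1} are all of this kind. Our main result is the following classification.

\begin{theorem}\label{thm:main}
For a stable family $(C_n)_{n\in\mc N}$, the following properties are equivalent.
\begin{enumerate}
\item The family is locally characterized.
\item The family is locally testable.
\item The family is single-orbit.
\item There is a finite list of pairs $(m,\mc S)$ such that every proper code $C_n$ in the family equals $P_n(m,\mc S)$ for some pair in the list with $m\mid n$.
\end{enumerate}
If these hold, then there is a single template $\mc S$ such that $C_n=P_n(1,\mc S)$ for every sufficiently large prime $n\in\mc N$ for which $C_n$ is proper.
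\end{theorem}

\noindent Some hypothesis such as stability is needed here, since the codes of \cite{BMSS} satisfy (i) but not (ii). We do not classify the families that are not stable. For those we determine only the possible pointwise limits of the sets of exponents (Theorem \ref{thm:limits}). Outside Section \ref{sec:cubic}, our proofs rely on compactness and Noetherianity and give no explicit bounds.

Let us indicate the two main ideas. To construct tests, we write the elements of $\F_{q^n}$ as polynomials $a(t)$ in a generator $t$. A monomial then becomes a multiplicative function $a\mapsto\prod_l a(\xi_l)$, where the $\xi_l$ are conjugates of $t$. The monomials of a product code thus lie in finitely many algebraic families that do not depend on $n$, and the equations of these families give local constraints. For the converse, we take a limit of local constraints as $n\to\infty$. The limit is defined over a finitely generated field, in which widely separated powers of the Frobenius map act independently. Hence a constraint that allows some blocks of digits to be arbitrarily far apart must allow them to move freely.

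Section \ref{sec:prelim} collects the facts that we need about exponents. Section \ref{sec:cubic} gives the explicit binary test, and can be read independently of the later sections. Theorems \ref{thm:prod} and \ref{thm:counter} are proved in Section \ref{sec:prod}. In Section \ref{sec:closure} we introduce a closure operation on sets of exponents, which is used in Section \ref{sec:main} to prove Theorem \ref{thm:main}. Section \ref{sec:unstable} concerns general families. Two standard arguments are deferred to the appendices.

\section{Algebraic and coding-theoretic preliminaries}\label{sec:prelim}

\noindent The first two lemmas below are known. We include their short proofs because we use them for exponents that may exceed $q^n$.

\subsection{Degree sets}\hfill\\
For a code $C$ on $\F_{q^n}$, let $\wt C$ be its $\F_{q^n}$-span in the space of functions $\F_{q^n}\to\F_{q^n}$, and let $\Deg(C):=\{d\in\N_0: x^d\in\wt C\}$. Part (iii) of the next lemma is essentially due to Kasami, Lin and Peterson \cite{KLP}.

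\begin{lemma}\label{lem:deg}
Let $D\subset\N_0$ and let $C$ be a code on $\F_{q^n}$.
\begin{enumerate}
\item The $\F_{q^n}$-span of $\Fam_n(D)$ is spanned by the functions $x^{q^id}$ with $i\ge0$ and $d\in D$. Moreover, $\Fam_n(D)\subset C$ if and only if $D\subset\Deg(C)$.
\item For $\lambda_i\in\F_q$, the equation $\sum_i\lambda_if(\alpha_i)=0$ holds on $\Fam_n(D)$ if and only if $\sum_i\lambda_i\alpha_i^d=0$ for all $d\in D$.
\item If $D$ is shadow-closed then $\Fam_n(D)$ is affine-invariant. Conversely, if $C$ is affine-invariant then $E=\Deg(C)\cap[0,q^n)$ is shadow-closed, $C=\Fam_n(E)$, and $\dim C=|E|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Tr(ax^d)=\sum_{i<n}a^{q^i}x^{q^id}$, and the vectors $(a^{q^i})_{i<n}$ span $\F_{q^n}^n$ over $\F_{q^n}$. This gives the first claim in (i). The second claim follows, since $\Tr\circ g\in C$ for every $g\in\wt C$. Part (ii) follows from the non-degeneracy of the trace form.

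By Lucas's theorem, $\binom de\not\equiv0\bmod p$ exactly when $e\preceq d$. Expanding $(ax+b)^d$ then gives the first claim in (iii). For the converse, note that the monomials $x^e$ with $0\le e<q^n$ form a basis of simultaneous eigenvectors of the operators $f(x)\mapsto f(ax)$, $a\in\F_{q^n}$, and that their eigenvalue functions $a\mapsto a^e$ are distinct. The invariant subspace $\wt C$ therefore has the basis $\{x^e:e\in E\}$. Hence $\dim C=|E|$, and $C=\Fam_n(E)$ by (i). Expanding $(x+1)^e$ shows that $E$ is shadow-closed.
\end{proof}

\subsection{Local constraints and weights}\hfill\\
A constraint is \emph{non-trivial} if some function violates it. The following bound is a form of a result of Ben-Sasson and Sudan \cite{BS}.

\begin{lemma}\label{lem:weight}
If $D$ is shadow-closed and $\Fam_n(D)$ has a non-trivial $k$-local constraint, then $\wgt(d)\le k-2$ for every $d\in D$.
\end{lemma}

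\begin{proof}
Decreasing $k$ if necessary, we may assume that the points $\alpha_i$ are distinct and that $\lambda=(\lambda_i)\ne0$. Write $d=p^{j_1}+\dots+p^{j_w}$ according to its base-$p$ expansion, with $w=\wgt(d)$. Each vector $\beta_l:=(\alpha_i^{p^{j_l}})_{i\le k}$ has distinct entries. For $0\le l\le w$, let $U_l\subset\F_{q^n}^k$ be the span of the coordinatewise products $\prod_{u\in I}\beta_u$ with $I\subset\{1,\dots,l\}$. Since $D$ is shadow-closed, each $U_l$ is orthogonal to $\lambda$.

We have $U_l=U_{l-1}+\beta_lU_{l-1}$. If $U_l=U_{l-1}$, then this space contains every power of $\beta_l$, so it is all of $\F_{q^n}^k$, which is impossible. Hence $w+1\le\dim U_w\le k-1$.
\end{proof}

\noindent We shall obtain constraints from the difference operators $\Delta_hf(x)=f(x+h)-f(x)$. If $L_1,\dots,L_w$ are additive maps on $\F_{q^n}$, then
\begin{equation}\label{eq:perm}
\Delta_{h_1}\cdots\Delta_{h_w}(L_1\cdots L_w)=\sum_{\pi\in S_w}\prod_{i=1}^wL_{\pi(i)}(h_i),
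\end{equation}
and all differences of order greater than $w$ vanish. This applies to $x^d$ with $w=\wgt(d)$.

\subsection{Affine invariance of product codes}\hfill\\
Adding overlapping blocks of digits can produce carries, so the following fact needs a brief justification.

\begin{lemma}\label{lem:shadow}
For every template $\mc S$, the set $\Pi_m(\mc S)$ is shadow-closed.
\end{lemma}

\begin{proof}
Let $e=\sum_iq^{ms_i}d_i$ with $\bd\in\mc S$. In $\F_p[X]$ we have $(X+1)^e=\prod_i(X^{q^{ms_i}}+1)^{d_i}$. By Lucas's theorem, every $e'\preceq e$ occurs as an exponent on the left. Every exponent on the right has the form $\sum_iq^{ms_i}d_i'$ with $d_i'\preceq d_i$, so it lies in $\Pi_m(\mc S)$.
\end{proof}

\section{Cubic codes from relations between conjugates}\label{sec:cubic}

\noindent In this section $q=2$. We show that a local test can detect whether three conjugates of a generator satisfy a given symmetric polynomial relation. One of our two constraints is an ordinary test for degree (compare \cite{AKKLR,BGMSS}), and the other encodes the relation.

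\begin{proposition}\label{prop:cubic}
Let $\F_{2^n}=\F_2(t)$, let $h\ge1$, and let $\Psi\in\F_2[X_1,X_2,X_3]$ be symmetric, of degree at most $h$ in each variable. Let $E\subset[0,2^n)$ consist of the integers of weight at most $2$, together with the integers $2^{j_1}+2^{j_2}+2^{j_3}$ with $j_1<j_2<j_3<n$ such that
\[
\Psi\big(t^{2^{j_1}},t^{2^{j_2}},t^{2^{j_3}}\big)=0.
\]
Then $C=\Fam_n(E)$ is affine-invariant, has dimension $|E|$, and is $2^{h+3}$-single-orbit.
\end{proposition}

\begin{proof}
The set $E$ is shadow-closed, so $C$ is affine-invariant. Let $V$ be the $\F_2$-span of $1,t,\dots,t^{h+2}$. Write $X_1^2X_2\Psi=\sum_{a,b,c}\phi_{abc}X_1^aX_2^bX_3^c$, and consider the functionals
\[
\Lambda_4(f)=\Delta_1\Delta_t\Delta_{t^2}\Delta_{t^3}f(0),\qquad
\Lambda_3(f)=\sum_{a,b,c}\phi_{abc}\,\Delta_{t^a}\Delta_{t^b}\Delta_{t^c}f(0).
\]
Both are $\F_2$-linear combinations of values of $f$ on $V$.

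Let $e=2^{j_1}+\dots+2^{j_w}$ with $j_1<\dots<j_w<n$, and put $\xi_l=t^{2^{j_l}}$. The $\xi_l$ are distinct, because $t$ has degree $n$. If $w\le2$ then both functionals vanish on $x^e$. If $w=3$ then $\Lambda_4(x^e)=0$, and by \eqref{eq:perm} and the symmetry of $\Psi$ we have
\begin{equation}\label{eq:L3}
\Lambda_3(x^e)=\Psi(\xi_1,\xi_2,\xi_3)\sum_{\pi\in S_3}\xi_{\pi(1)}^2\xi_{\pi(2)}=\Psi(\xi_1,\xi_2,\xi_3)\prod_{i<j}(\xi_i+\xi_j).
\end{equation}
If $w=4$ then, since permanents equal determinants in characteristic $2$, formula \eqref{eq:perm} shows that $\Lambda_4(x^e)$ is the Vandermonde determinant of $\xi_1,\dots,\xi_4$. This is non-zero.

By Lemma \ref{lem:deg} (ii), both functionals vanish on $C$. They therefore vanish on the code $C^V$ from \eqref{eq:CV}, which is affine-invariant and contains $C$. Let $E'=\Deg(C^V)\cap[0,2^n)$, so that $E'\supset E$. The set $E'$ has no element of weight $4$. Being shadow-closed, it has no element of larger weight either. By \eqref{eq:L3}, its elements of weight $3$ lie in $E$. Hence $E'=E$, and Lemma \ref{lem:deg} (iii) gives $C^V=C$ and $\dim C=|E|$.
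\end{proof}

\begin{corollary}\label{cor:512}
For $p=2$, the code $B_n$ is $512$-single-orbit.
\end{corollary}

\begin{proof}
Take $\Psi=\prod_{i\ne j}(X_i+X_j^2)$, for which $h=6$. This polynomial vanishes at $(t^{2^{j_1}},t^{2^{j_2}},t^{2^{j_3}})$ exactly when two of the $j_l$ differ by $1$ modulo $n$. On the other hand, $\wt B_n$ is spanned by the monomials of weight at most $2$ and the monomials $x^{3\cdot2^i+2^j}$. When $j\equiv i$ or $j\equiv i+1$ modulo $n$, the latter equal $x^{4\cdot2^i}$ or $x^{5\cdot2^i}$, which have weight at most $2$. Thus $B_n=\Fam_n(E)$.
\end{proof}

\section{Product codes as single-orbit codes}\label{sec:prod}

\noindent Fix $m\in\N$, let $Q=q^m$, and let $\Omega$ be an algebraic closure of $\F_Q$. For a tuple $\bd=(d_1,\dots,d_r)$ of positive integers and $\eta\in\Omega^r$, we define the multiplicative function
\[
\chi_{\bd,\eta}:\F_Q[X]\to\Omega,\qquad a\mapsto a(\eta_1)^{d_1}\cdots a(\eta_r)^{d_r}.
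\]
We allow $r=0$, in which case $\chi_{\bd,\eta}=1$ and $\Pi_m(\bd)=\{0\}$. The heart of Theorem \ref{thm:prod} is the following statement, in which $n$ does not appear.

\begin{proposition}\label{prop:char}
Let $\mc T$ be a finite non-empty set of tuples of positive integers, and let $W\in\N$. Then there exists $H\in\N$ with the following property. Let $0\le w\le W$, let $\xi\in\Omega^w$, and let $\chi(a)=a(\xi_1)\cdots a(\xi_w)$. Suppose that, on the polynomials of degree at most $H$, the function $\chi$ agrees with an $\Omega$-linear combination of functions $\chi_{\bd,\eta}$ with $\bd\in\mc T$. Then $\chi=\chi_{\bd,\eta}$ on all of $\F_Q[X]$, for some $\bd\in\mc T$ and some $\eta$.
\end{proposition}

\noindent We need a lemma ensuring that the families $\{\chi_{\bd,\eta}\}_\eta$ have no additional limit points.

\begin{lemma}\label{lem:integral}
Let $\bd\in\N^r$, and suppose that $S\subset\F_Q[X]$ contains $r$ distinct monic irreducible polynomials. Then $\F_Q[Y_1,\dots,Y_r]$ is integral over the $\F_Q$-subalgebra $R$ generated by the elements $\prod_ia(Y_i)^{d_i}$, $a\in S$.
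\end{lemma}

\begin{proof}
By \cite[Corollary 5.22]{AM}, it suffices to show that every valuation ring $\mc O$ of $\F_Q(Y_1,\dots,Y_r)$ containing $R$ contains all the $Y_i$. Suppose that $\mc O$ contains at most $r-1$ of them, and let $v$ be its valuation. The residue of each $Y_i\in\mc O$ is a root of at most one monic irreducible polynomial over $\F_Q$. So there is a monic irreducible $a\in S$ with $v(a(Y_i))=0$ for all $Y_i\in\mc O$. For $Y_i\notin\mc O$ we have $v(a(Y_i))=\deg(a)\,v(Y_i)<0$. Hence $\prod_ia(Y_i)^{d_i}\notin\mc O$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:char}]
For $w\le W$ and $\bd\in\mc T$, consider the ideal of the ring $\F_Q[X_1,\dots,X_w,Y_1,\dots,Y_r]$ generated by the polynomials
\begin{equation}\label{eq:ideal}
\prod_{l=1}^wa(X_l)-\prod_{i=1}^ra(Y_i)^{d_i},\qquad a\in\F_Q[X].
\end{equation}
By Hilbert's basis theorem, there is a finite set $S\subset\F_Q[X]$ such that each of these finitely many ideals is generated by the polynomials \eqref{eq:ideal} with $a\in S$. We enlarge $S$ so that Lemma \ref{lem:integral} applies to every $\bd\in\mc T$.

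For $\bd\in\mc T$, let $I_\bd$ be the kernel and $R_\bd$ the image of the homomorphism
\[
\F_Q[Z_a:a\in S]\to\F_Q[Y_1,\dots,Y_r],\qquad Z_a\mapsto\prod_ia(Y_i)^{d_i}.
\]
Fix a finite generating set $\mc G$ of $\bigcap_{\bd\in\mc T}I_\bd$. To a monomial $Z^\mu=\prod_{a\in S}Z_a^{\mu(a)}$ we associate the polynomial $a_\mu=\prod_{a\in S}a^{\mu(a)}\in\F_Q[X]$. Let $H$ be an upper bound for $\deg a_\mu$ over all the monomials occurring in $\mc G$.

If $\Phi=\sum_\mu c_\mu Z^\mu\in\mc G$, and $\psi:\F_Q[X]\to\Omega$ is multiplicative with $\psi(1)=1$, then
\begin{equation}\label{eq:linearize}
\sum_\mu c_\mu\,\psi(a_\mu)=\Phi\big((\psi(a))_{a\in S}\big).
\end{equation}
The right side vanishes for every $\psi=\chi_{\bd,\eta}$ with $\bd\in\mc T$. The left side is linear in $\psi$, and involves only polynomials of degree at most $H$. By the hypothesis on $\chi$, both sides therefore vanish for $\psi=\chi$.

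Thus $z=(\chi(a))_{a\in S}$ is a zero of $\bigcap_\bd I_\bd$. Since this intersection contains the product of the ideals $I_\bd$, the point $z$ is a zero of one of them. For this $\bd$, evaluation at $z$ induces an $\F_Q$-algebra homomorphism $R_\bd\to\Omega$. A homomorphism into an algebraically closed field extends to any integral extension \cite[Chapter 5, Exercise 2]{AM}, so by Lemma \ref{lem:integral} this one extends to $\F_Q[Y_1,\dots,Y_r]$. Let $\eta_i$ be the image of $Y_i$. Then $\chi(a)=\chi_{\bd,\eta}(a)$ for all $a\in S$. In other words, the polynomials \eqref{eq:ideal} with $a\in S$ vanish at $(\xi,\eta)$. By the choice of $S$, all the polynomials \eqref{eq:ideal} vanish there, so $\chi=\chi_{\bd,\eta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prod}]
The code $P=P_n(m,\mc S)$ is affine-invariant by Lemmas \ref{lem:shadow} and \ref{lem:deg}. If $\mc S$ is empty then $P=\{0\}$, which is $1$-single-orbit, so we assume that $\mc S\neq\emptyset$.

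Let $\mc T$ consist of the tuples $q^i\bd$, with $0\le i<m$ and $\bd\in\mc S$, after deletion of their zero entries. By Lemma \ref{lem:deg} (i), the space $\wt P$ is spanned by the monomials $x^e$ with $e\in\Pi_m(\bd)$, $\bd\in\mc T$. Put
\[
w_0=\max_{\bd\in\mc S}\sum_i\wgt(d_i),\qquad W=2^{w_0+1}Q,
\]
and let $H$ be given by Proposition \ref{prop:char}, increased if necessary so that $H\ge w_0$. Note that $H$ does not depend on $n$. We regard $\F_{q^n}$ as a subfield of $\Omega$, choose $t$ with $\F_{q^n}=\F_Q(t)$, and set
\[
V=\{a(t)~|~a\in\F_Q[X],\ \deg a\le H\}.
\]
We claim that $P^V=P$, which proves the theorem with $k=Q^{H+1}$. If $n/m\le H$ then $V=\F_{q^n}$ and the claim is clear. So we assume that $1,t,\dots,t^H$ are linearly independent over $\F_Q$. The code $P^V$ is affine-invariant and contains $P$. By Lemma \ref{lem:deg}, it suffices to show that $x^e\in\wt P$ for each $e\in\Deg(P^V)\cap[0,q^n)$.

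We first bound the number of digits of $e$. Each of the above monomials spanning $\wt P$ is a product of at most $w_0$ additive maps, so $P$ satisfies the constraint $\Delta_1\Delta_t\cdots\Delta_{t^{w_0}}f(0)=0$. This constraint involves $2^{w_0+1}$ distinct points of $V$, with coefficients $\pm1$. It is therefore a non-trivial constraint of $P^V$, and Lemma \ref{lem:weight} gives $\wgt(e)\le2^{w_0+1}$. The base-$Q$ digits of $e$ thus have sum at most $W$, and we can write $e=Q^{j_1}+\dots+Q^{j_w}$ with $w\le W$. Setting $\xi_l=t^{Q^{j_l}}$, we obtain
\[
\chi(a):=a(t)^e=a(\xi_1)\cdots a(\xi_w)\quad\text{for all }a\in\F_Q[X].
\]

Similarly, if $e'=\sum_iQ^{s_i}d_i$ with $\bd\in\mc T$, then $a(t)^{e'}=\chi_{\bd,\eta}(a)$ with $\eta_i=t^{Q^{s_i}}$. By definition of $P^V$, the restriction of $x^e$ to $V$ lies in $\wt P|_V$. Hence $\chi$ satisfies the hypothesis of Proposition \ref{prop:char}, and there are $\bd\in\mc T$ and $\eta\in\Omega^r$ such that
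\begin{equation}\label{eq:chareq}
a(t)^e=a(\eta_1)^{d_1}\cdots a(\eta_r)^{d_r}\quad\text{for all }a\in\F_Q[X].
\end{equation}
Taking for $a$ the minimal polynomial of $\eta_i$ over $\F_Q$, we find that $a(t)=0$. Therefore $\eta_i=t^{Q^{s_i}}$ for some $s_i\ge0$. Every element of $\F_{q^n}$ has the form $a(t)$, so \eqref{eq:chareq} now says that $x^e=x^{\sum_iQ^{s_i}d_i}$ on $\F_{q^n}$. Thus $x^e\in\wt P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
The first assertion follows from Theorem \ref{thm:prod} and Corollary \ref{cor:512}. Let $n\ge6$. Reducing the exponents in $\Pi_1(\mc S)$, where $\mc S=\{0,1,p,p+1\}\times\{0,1\}$, we see that for distinct $j_1,j_2,j_3\in[0,n)$ the integer $p^{j_1}+p^{j_2}+p^{j_3}$ lies in $\Deg(B_n)$ exactly when two of the $j_l$ are adjacent modulo $n$. There are $n(n-3)$ such sets $\{j_1,j_2,j_3\}$, and $\{0,2,4\}$ is not one of them. Hence $\RM_n(3)\not\subset B_n$, while $\RM_n(2)$ has codimension at least $n(n-3)$ in $B_n$.

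Define the \emph{excess} of a code to be the least codimension of a Reed--Muller code contained in it. Reed--Muller codes have excess $0$, and sparse codes have excess $O(n)$. Since the Reed--Muller codes form a chain, the excess of $C+C'$ and that of $C\cap C'$ are at most the sum of the excesses of $C$ and $C'$. If $n$ is prime, then the only proper subfield of $\F_{p^n}$ is $\F_p$. An affine-invariant code on $\F_p$ consists of the polynomials of degree at most some $w$, and its lift is a Reed--Muller code (see e.g.\ \cite{GKoS}). So for prime $n$, a bounded number of sums, intersections and lifts can only produce codes of excess $O(n)$, whereas $B_n$ has excess at least $n(n-3)$.
\end{proof}

\section{Closures of sets of exponents}\label{sec:closure}

\noindent We now turn to the converse. To a set of exponents we attach the tuples of blocks that occur arbitrarily far apart in its elements. As before, $Q=q^m$.

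\begin{defn}\label{def:limit}
A tuple $\bd\in\N_0^r$, with $r\ge1$, is an \emph{$m$-limit} of $D\subset\N_0$ if for every $L$ there exist $s_1,\dots,s_r\in\N_0$ such that $s_{i+1}-s_i\ge L$ for all $i<r$ and $\sum_iQ^{s_i}d_i\in D$. The \emph{$m$-closure} $\cl_m(D)$ is the union of the sets $\Pi_m(\bd)$ over all $m$-limits $\bd$ of $D$.
\end{defn}

\noindent Every element of $D$ is a limit of length $1$. If $m$ divides $m'$, then every $m'$-limit is an $m$-limit, and $\Pi_{m'}(\bd)\subset\Pi_m(\bd)$. Hence
\begin{equation}\label{eq:mono}
D\subset\cl_{m'}(D)\subset\cl_m(D)\qquad\text{whenever }m\mid m'.
\end{equation}
For instance, if $D$ contains $1+q^j$ for infinitely many $j$, then $(1,1)$ is a $1$-limit, and $\cl_1(D)$ contains all the integers $q^i+q^j$.

\begin{lemma}\label{lem:finite}
Let $D$ be shadow-closed and of bounded weight. For every $m$ there is a template $\mc S$, consisting of $m$-limits of $D$, such that $\cl_m(D)=\Pi_m(\mc S)$.
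\end{lemma}

\begin{proof}
When $L$ is large, the terms $Q^{s_i}d_i$ in Definition \ref{def:limit} occupy disjoint ranges of digits. This has two consequences. First, replacing an entry $d_i$ of a limit by some $e\preceq d_i$ gives another limit. So it suffices to find finitely many limits whose sets $\Pi_m(\bd)$ cover $\cl_m(D)$. Second, there is a bound $W$ for the total sum of the base-$Q$ digits of the entries of a limit.

Limits with all entries zero are accounted for by the limit $(0)$. Given any other limit, we may delete its zero entries and divide each remaining entry by the largest possible power of $Q$. The result is again a limit, and the set $\Pi_m(\bd)$ does not decrease. We may therefore restrict attention to limits with no entry divisible by $Q$.

Let $\overline\N=\N_0\cup\{\infty\}$ be the one-point compactification of $\N_0$. For $\gamma\in\overline\N^{\,w-1}$, we define a tuple $\bd(\gamma)$ by cutting $\gamma$ at its infinite entries, and replacing each of the resulting (possibly empty) strings $(g_1,\dots,g_u)$ by the integer
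\[
1+Q^{g_1}+Q^{g_1+g_2}+\dots+Q^{g_1+\dots+g_u}.
\]
Every limit with no entry divisible by $Q$ equals $\bd(\gamma)$ for some such $\gamma$ with $1\le w\le W$. Let $\Gamma_w$ be the set of $\gamma\in\overline\N^{\,w-1}$ for which $\bd(\gamma)$ is an $m$-limit of $D$.

Let $U(\gamma)$ be the open set of those $\gamma'$ that agree with $\gamma$ wherever $\gamma$ is finite. For $\gamma'\in U(\gamma)$, the tuple $\bd(\gamma')$ arises from $\bd(\gamma)$ by multiplying the entries by powers of $Q$ and adding up groups of consecutive entries. In particular
\begin{equation}\label{eq:nbhd}
\Pi_m(\bd(\gamma'))\subset\Pi_m(\bd(\gamma))\quad\text{for all }\gamma'\in U(\gamma).
\end{equation}

We claim that $\Gamma_w$ is closed. Let $\gamma$ lie in its closure, write $\bd(\gamma)=(d_1,\dots,d_r)$, and fix $L$. There is some $\gamma'\in\Gamma_w\cap U(\gamma)$ that is at least $L$ wherever $\gamma$ is infinite. Within each entry of $\bd(\gamma')$, consecutive integers $d_i$ are then multiplied by powers of $Q$ whose exponents increase by at least $L$. Applying Definition \ref{def:limit} to $\bd(\gamma')$ with sufficiently large gaps, we obtain an element $\sum_iQ^{s_i}d_i$ of $D$ with all gaps $s_{i+1}-s_i$ at least $L$. This proves the claim.

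Each $\Gamma_w$ is thus compact, so it is covered by finitely many sets $U(\gamma)$ with $\gamma\in\Gamma_w$. The lemma now follows from \eqref{eq:nbhd}.
\end{proof}

\section{Proof of the main result}\label{sec:main}

\noindent The remaining step is to show that a local constraint valid on $D$ is also valid on a closure of $D$. We use the following fact, which is proved in Appendix \ref{app:frob}. Arguments of this kind are familiar from Diophantine problems in positive characteristic; see for instance \cite{Der,Mas}.

\begin{lemma}\label{lem:frob}
Let $K$ be a finitely generated field extension of $\F_Q$ in which $\F_Q$ is algebraically closed, and let $u_1,\dots,u_h\in K$ be linearly independent over $\F_Q$. Then there exists $L$ such that the following hold.
\begin{enumerate}
\item The elements $u_1,\dots,u_h$ are linearly independent over $K^{Q^L}=\{x^{Q^L}:x\in K\}$.
\item If $s_1,\dots,s_r\in\N_0$ satisfy $s_{l+1}-s_l\ge L$ for all $l<r$, then the $h^r$ products $\prod_{l=1}^ru_{b_l}^{Q^{s_l}}$, for $b\in\{1,\dots,h\}^r$, are linearly independent over $\F_Q$.
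\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:rigid}
Let $D$ be shadow-closed and of bounded weight, and let $k\in\N$. Then there exists $M\in\N$ with the following property. For any $n\in\N$, $\lambda\in\F_q^k$ and $\alpha\in\F_{q^n}^k$, if
\begin{equation}\label{eq:kill}
\lambda_1\alpha_1^e+\dots+\lambda_k\alpha_k^e=0
\end{equation}
holds for all $e\in D\cap[0,M]$, then it holds for all $e\in\cl_{\gcd(n,M)}(D)$.
\end{proposition}

\begin{proof}
Suppose not. For each $j\in\N$, choose a counterexample $(n_j,\lambda^{(j)},\alpha^{(j)})$ for $M=j!$. Fix a non-principal ultrafilter on $\N$, and say that a statement holds for \emph{most} $j$ if it holds on a member of this ultrafilter. For most $j$, the vector $\lambda^{(j)}$ equals a fixed $\lambda\in\F_q^k$. The vectors $\alpha^{(j)}$ define elements $\alpha_1,\dots,\alpha_k$ of the ultraproduct of the fields $\F_{q^{n_j}}$, and these elements satisfy \eqref{eq:kill} for every $e\in D$.

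Let $K=\F_q(\alpha_1,\dots,\alpha_k)$. Since $K$ is finitely generated, the algebraic closure of $\F_q$ in $K$ is a finite field $\F_Q$, with $Q=q^m$ for some $m$. The polynomial $X^Q-X$ then has $Q$ distinct roots in $\F_{q^{n_j}}$ for most $j$. Hence
\begin{equation}\label{eq:divides}
m\mid\gcd(n_j,j!)\quad\text{for most }j.
\end{equation}

Let $\mc S$ be given by Lemma \ref{lem:finite} for this $m$, and fix $\bd=(d_1,\dots,d_r)\in\mc S$. Let $u_1,\dots,u_h$ be a basis of the $\F_Q$-span of the elements $\alpha_i^{d_l}$, and write
\begin{equation}\label{eq:coords}
\alpha_i^{d_l}=\sum_{b=1}^hc(i,l,b)\,u_b,\qquad c(i,l,b)^Q=c(i,l,b).
\end{equation}
These equations imply that, for every $e=\sum_lQ^{s_l}d_l\in\Pi_m(\bd)$,
\begin{equation}\label{eq:expand}
\sum_{i=1}^k\lambda_i\alpha_i^e=\sum_{b\in\{1,\dots,h\}^r}T_b\prod_{l=1}^ru_{b_l}^{Q^{s_l}},\qquad\text{where }\;T_b=\sum_{i=1}^k\lambda_i\prod_{l=1}^rc(i,l,b_l).
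\end{equation}
The coefficients $T_b\in\F_Q$ do not depend on $s_1,\dots,s_r$. As $\bd$ is an $m$-limit of $D$, we can choose the $s_l$ so that $e\in D$ and Lemma \ref{lem:frob} (ii) applies. For this choice the left side of \eqref{eq:expand} is zero, and so $T_b=0$ for every $b$.

The equations \eqref{eq:coords} and $T_b=0$ form a \emph{finite} system of polynomial equations over $\F_q$ in the elements $\alpha_i$, $u_b$, $c(i,l,b)$. If we choose representatives in the ultraproduct for the elements $u_b$ and $c(i,l,b)$, then for most $j$ the same system holds in $\F_{q^{n_j}}$, with $\alpha^{(j)}$ in place of $\alpha$. For each such $j$, the computation \eqref{eq:expand} is valid in $\F_{q^{n_j}}$ for all $s_1,\dots,s_r$. It shows that $\alpha^{(j)}$ satisfies \eqref{eq:kill} for every $e\in\Pi_m(\bd)$.

Since $\mc S$ is finite, for most $j$ the pair $(\lambda^{(j)},\alpha^{(j)})$ satisfies \eqref{eq:kill} on all of $\cl_m(D)$. By \eqref{eq:mono} and \eqref{eq:divides}, this set contains $\cl_{\gcd(n_j,j!)}(D)$ for most $j$. This contradicts the choice of the counterexamples.
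\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implication (iv)$\Rightarrow$(iii) follows from Theorem \ref{thm:prod}, since the space of all functions is trivially single-orbit. The implications (iii)$\Rightarrow$(ii)$\Rightarrow$(i) are those in \eqref{eq:chain}.

(i)$\Rightarrow$(iv). By Lemma \ref{lem:deg} (iii), any individual affine-invariant code has the form $\Fam_n(E)$ with $E$ finite and shadow-closed. It is thus a product code, with $m=1$ and tuples of length $1$. We may therefore ignore finitely many values of $n$, and we may assume that infinitely many of the codes $C_n$ are proper.

Let $C_n=\Fam_n(D_n)$ as in Definition \ref{def:stable}, let $D=\bigcup_nD_n$, and suppose that every $C_n$ is $k$-locally characterized. Each $d\in D$ lies in $D_n$ for some $n$ such that $C_n$ is proper. This code has a non-trivial $k$-local constraint, so $\wgt(d)\le k-2$ by Lemma \ref{lem:weight}. Hence Proposition \ref{prop:rigid} applies to $D$ and $k$, and gives an integer $M$.

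Let $n\in\mc N$ be large enough that $D\cap[0,M]\subset D_n$, and let $m=\gcd(n,M)$. By Proposition \ref{prop:rigid} and Lemma \ref{lem:deg} (ii), every $k$-local constraint of $C_n$ holds on $\Fam_n(\cl_m(D))$. Since $C_n$ is $k$-locally characterized, we obtain
\[
\Fam_n(\cl_m(D))\subset C_n\subset\Fam_n(D)\subset\Fam_n(\cl_m(D)).
\]
By Lemma \ref{lem:finite}, it follows that $C_n=P_n(m,\mc S_m)$ for a template $\mc S_m$ depending only on $D$ and $m$. As $m$ is one of the finitely many divisors of $M$, this proves (iv). Finally, if $n$ is a prime greater than $M$ then $m=1$, which gives the last assertion of the theorem.
\end{proof}

\section{On families that are not stable}\label{sec:unstable}

\noindent By compactness of $\{0,1\}^{\N_0}$, every family of codes has a subfamily along which the sets $\Deg(C_n)$ converge pointwise. The possible limits can be described without any assumption of stability.

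\begin{theorem}\label{thm:limits}
Let $(C_n)_{n\in\mc N}$ be a locally characterized family of proper affine-invariant codes, and suppose that the indicator functions of the sets $\Deg(C_n)$ converge pointwise to that of $D$. Then $D=\Pi_m(\mc S)$ for some $m\in\N$ and some template $\mc S$.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:deg} (iii) and \ref{lem:weight}, the set $D$ is shadow-closed and of bounded weight. Let $M$ be given by Proposition \ref{prop:rigid}. For large $n$ we have $D\cap[0,M]\subset\Deg(C_n)$. As in the previous proof, this implies that $\cl_m(D)\subset\Deg(C_n)$, where $m=\gcd(n,M)$. Some value of $m$ occurs for infinitely many $n$, and for this value we obtain $\cl_m(D)\subset D$. We conclude by \eqref{eq:mono} and Lemma \ref{lem:finite}.
\end{proof}

\noindent Such limits do not detect exponents whose digits drift apart as $n$ grows. The next example shows that these exponents can carry interesting structure.

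\begin{example}
Let $q=2$ and $n=2^s-1$ with $s\ge3$. Let $\omega$ generate $\F_{2^s}^\times$, and let $g$ be its minimal polynomial over $\F_2$. By the normal basis theorem, $\F_{2^n}$ is isomorphic to $\F_2[X]/(X^n-1)$ as a module in which $X$ acts by squaring. Since $g$ divides $X^n-1$, some $t\in\F_{2^n}$ has annihilator $(g)$. For $J\subset[0,n)$ we then have $\sum_{j\in J}t^{2^j}=0$ if and only if $\sum_{j\in J}\omega^j=0$. In particular $t$ has $n$ distinct conjugates.

Proposition \ref{prop:cubic} with $\Psi=X_1+X_2+X_3$ now gives a $16$-single-orbit code whose exponents of weight $3$ correspond to the $n(n-1)/6$ lines of the projective space $\mathrm{PG}(s-1,2)$.
\end{example}

\begin{remark}
A related question from \cite{BGMSS} asks whether for each $k$ there exists $r$ with the following property: for $n$ prime, for $\alpha_1,\dots,\alpha_k\in\F_{q^n}$ linearly independent over $\F_q$, and for any $r$ distinct residues $j$ modulo $n$, the matrix $(\alpha_i^{q^j})_{i,j}$ has rank $k$. We do not settle this question.

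Lemma \ref{lem:frob} does give a version along any fixed sequence of rows. For every infinite $J\subset\N_0$ and every $k$, there exists $M$ such that for all primes $n>M$ and all such $\alpha_i$, the rows with $j\in J\cap[0,M]$ have rank $k$. Indeed, otherwise an ultraproduct yields a finitely generated field $K$ in which $\F_q$ is algebraically closed, elements $\alpha_i\in K$ linearly independent over $\F_q$, and elements $c_i\in K$ not all zero, such that $\sum_ic_i\alpha_i^{q^j}=0$ for all $j\in J$. Write $c_i=\sum_bc_{ib}u_b$ in an $\F_q$-basis of the span of the $c_i$. Then $\sum_bu_b\big(\sum_ic_{ib}\alpha_i\big)^{q^j}=0$. For large $j\in J$, Lemma \ref{lem:frob} (i) gives $\sum_ic_{ib}\alpha_i=0$ for each $b$. So all the $c_{ib}$ vanish, a contradiction.
\end{remark}

\appendix

\section{Frobenius powers in finitely generated fields}\label{app:frob}

\begin{proof}[Proof of Lemma \ref{lem:frob}]
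We first note that $\bigcap_LK^{Q^L}=\F_Q$. Indeed, any $x\in K\setminus\F_Q$ is transcendental over $\F_Q$, so it belongs to a transcendence basis $x,y_1,\dots,y_s$. The field $K$ has finite degree over $\F_Q(x,y_1,\dots,y_s)$, whereas a $Q^L$-th root of $x$ has degree $Q^L$ over this subfield. Hence $x\notin K^{Q^L}$ for large $L$.

Let $N_L\subset K^h$ be the $K$-span of the vectors $c$ with entries in $K^{Q^L}$ that satisfy $\sum_bc_bu_b=0$. These subspaces decrease with $L$, so they equal a fixed subspace $N$ for all large $L$. For each such $L$, the space $N$ is spanned by vectors with entries in the subfield $K^{Q^L}$, so its unique basis in reduced row echelon form has entries in $K^{Q^L}$. This basis therefore has entries in $\F_Q$. Every vector of $N$ is a linear relation among the $u_b$, and these elements are independent over $\F_Q$. Hence $N=0$, which proves (i).

We prove (ii) by induction on $r$, the case $r=0$ being trivial. Grouping the terms of an $\F_Q$-linear relation according to $b_1$, we can write it as $\sum_{b=1}^hu_b^{Q^{s_1}}y_b=0$. Here each $y_b$ is an $\F_Q$-linear combination of the products $\prod_{l\ge2}u_{b_l}^{Q^{s_l}}$, so it lies in $K^{Q^{s_1+L}}$. Taking $Q^{s_1}$-th roots and applying (i), we find that every $y_b$ is zero. By induction, all the coefficients of the relation vanish.
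\end{proof}

\section{On the three notions of locality}\label{app:test}

\noindent For completeness we prove the implications in \eqref{eq:chain}. For the second one, suppose that $f$ satisfies all the $k$-local constraints of $C$. Then on any set of at most $k$ points, $f$ agrees with some element of $C$. Each run of a $k$-query tester on $f$ is thus also a run on a codeword. So $f$ is accepted with probability $1$, and hence $f\in C$.

The first implication is the following result of Kaufman and Sudan \cite{KS}, which we prove by their self-correction argument.

\begin{theorem}
Let $C$ be affine-invariant, with $C=C^V$ and $|V|=k\ge1$. For $f:\F_{q^n}\to\F_q$, let $\rho$ be the probability that $(f\circ A)|_V\notin C|_V$ for a uniformly random affine map $A$. Then $\rho\ge\dist(f,C)/(4k^2)$.
\end{theorem}

\begin{proof}
We may assume that $\rho<1/(4k^2)$ and that $C$ is proper, so that $C|_V\ne\F_q^V$. After translating and ordering $V=\{\alpha_1,\dots,\alpha_k\}$, we may also assume that $\alpha_1=0$ and that there are $c_i\in\F_q$ with $v_1=\sum_{i\ge2}c_iv_i$ for all $v\in C|_V$. Put $g_y(x)=\sum_{i\ge2}c_if(x+\alpha_iy)$, and consider the $k\times k$ matrix
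\[
F_{ij}=f(x+\alpha_iy+\alpha_jy'+\alpha_i\alpha_jz).
\]

Fix $x$, and choose $y,y',z$ uniformly and independently. Every row and every column of $F$ other than the first is distributed as $(f\circ A)|_V$. With probability at least $1-2k\rho$ all of these lie in $C|_V$, and then $g_y(x)=\sum_{i,j\ge2}c_ic_jF_{ij}=g_{y'}(x)$. Hence there is a value $g(x)$ such that $g_y(x)=g(x)$ with probability at least $1-2k\rho>1/2$ over $y$. The test rejects whenever $f(x)\ne g_y(x)$, so $\dist(f,g)\le2\rho$.

It remains to show that $g\in C$. Fix $x$ and $y$, and choose $y',z$ uniformly and independently. With probability at least $1-k\rho-2k^2\rho>0$, all the columns of $F$ other than the first lie in $C|_V$, and for every $i$ we have
\[
g(x+\alpha_iy)=g_{y'+\alpha_iz}(x+\alpha_iy)=\sum_{j\ge2}c_jF_{ij}.
\]
The vector $(g(x+\alpha_iy))_{i\le k}$ is therefore a linear combination of elements of $C|_V$. As $x$ and $y$ were arbitrary, we have $g\in C^V=C$.
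\end{proof}

\end{document}
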